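# Strict monotonicity of the critical temperature for the XY model on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Ginibre's inequality, strengthening the couplings of an XY ferromagnet cannot lower its critical temperature. We prove that it raises it strictly. This holds in every dimension $d\ge2$, for deterministic or independent random couplings of finite range, and both for the Berezinskii–Kosterlitz–Thouless transition and for the onset of long-range order. The shift is at least linear in the size of the perturbation. This extends to the XY model the theorem of Aizenman and Grimmett for the Ising model. In particular, the critical curve of the bond-diluted model is strictly monotone, and the transition temperature of a film increases strictly with its thickness. The proof compares the derivatives of the two-point function in different couplings, using a rigidity argument for small currents and a stopping argument for large ones.

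## 1 Introduction

The XY model is the simplest lattice ferromagnet with a continuous symmetry. In dimensions $d\ge3$ it orders at low temperature [8]. In dimension two it has instead a Berezinskii–Kosterlitz–Thouless (BKT) transition between exponential and polynomial decay of correlations [9, 2, 6]. Both transitions survive supercritical dilution [4].

Ginibre's inequality [10] shows that the critical temperature is non-decreasing in every coupling. It does not show that the critical temperature actually moves. For percolation, strict inequalities of this kind go back to Menshikov [11] and to Aizenman and Grimmett [1]. The latter also proved that the critical temperature of a finite-range Ising ferromagnet is strictly increasing in each coupling. Bezuidenhout, Grimmett and Kesten [3] did the same for Potts and random-cluster models. These proofs compare the derivatives in different parameters by modifying a configuration near a pivotal edge.

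To our knowledge, the corresponding problem for the XY model has remained open, apart from special cases in which explicit bounds separate two critical points. The closest result is due to Pei [12], who answered a question from [5] by proving that the critical curve of the diluted planar model is locally Lipschitz. Those estimates bound the effect of dilution from above and allow the curve to be flat.

Two features of the model obstruct the classical argument. The derivative in a coupling is a sum of squares of signed quantities, with no known interpretation as the probability of a pivotal event. Moreover, the currents in this sum are unbounded and conserved, so a large current cannot be removed by a local modification.

### Organisation of the paper and main results

Let $J=(J_{vw})$ be non-negative couplings indexed by pairs of distinct vertices of $\mathbb Z^d$, and let $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$. The XY measure $\langle\cdot\rangle_J$ on $\Lambda=\Lambda_L$ is
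$$
\frac1{Z_J}\exp\Big(\sum_{\{v,w\}\subset\Lambda}J_{vw}\cos(\theta_v-\theta_w)\Big)\,d\theta ,
$$
where $d\theta$ is the normalised Haar measure on $\mathbb T^\Lambda$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. We allow $J$ to be random and set
$$
G_J(x,y)=\lim_{L\to\infty}\mathbb E\,\langle\cos(\theta_x-\theta_y)\rangle_J .
$$

Distances are taken in the supremum norm, and nearest-neighbour pairs are called *lattice edges*. For an integer $M\ge1$, we call $J$ **$M$-regular** if

- the couplings are independent and take values in $[0,M]$;
- $J_{vw}=0$ whenever $|v-w|>M$;
- $\mathbb P[J_e\ge1/M]\ge1/M$ for every lattice edge $e$.

This includes deterministic couplings. No periodicity is assumed. Our main result says that any sufficiently widespread increase of the couplings is worth a uniform decrease of the temperature.

**Theorem 1.1.** *Let $d\ge2$ and $M\ge1$. There is $c=c(d,M)>0$ with the following property. Suppose that the pairs $(J_e,J'_e)$ are independent for different $e$, that $0\le J_e\le J'_e$, and that $J'$ is $M$-regular. Suppose also that every translate of $\Lambda_M$ contains a pair $f$ with $\mathbb E[J'_f-J_f]\ge\varepsilon>0$. Then*
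$$
G_{(1+c\varepsilon)J}(x,y)\le G_{J'}(x,y)\qquad\text{for all }x,y\in\mathbb Z^d .
$$

Since the comparison is pointwise, it applies to each of the usual critical points. Fix one of the following properties of a function $G$:

- (a) $G(x,y)$ does not decay exponentially in $|x-y|$;
- (b) $\sum_yG(0,y)=\infty$;
- (c) $G(0,y)\ge c(1+|y|)^{-s}$ for some $c,s>0$ and all $y$;
- (d) $\inf_yG(0,y)>0$, which we only consider for $d\ge3$.

Let $\beta_c(J)$ be the infimum of those $\beta$ for which $G_{\beta J}$ has this property. For $d=2$, property (a) defines the BKT point. If $J$ is $M$-regular, then $\beta_c(J)>0$ by the high-temperature expansion. It is finite if $J$ dominates a positive multiple of supercritical Bernoulli bond percolation. Indeed, at low temperature the diluted model satisfies $G(0,y)\ge c/|y|$ for $y\neq0$ when $d=2$, and (d) when $d\ge3$ [4, Theorem 1.3 and the remark following it].

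**Corollary 1.2.** *In the setting of Theorem 1.1, if $0<\beta_c(J')<\infty$, then*
$$
\beta_c(J)\ge(1+c'\varepsilon)\,\beta_c(J').
$$
*The constant $c'>0$ depends only on $d$, $M$ and a compact subset of $(0,\infty)$ containing $\beta_c(J')$.*

*Proof.* For $\beta\in[\beta_c(J')/2,\beta_c(J'))$, the couplings $\beta J'$ are $M'$-regular with one common $M'$. Theorem 1.1 gives $G_{(1+c'\varepsilon)\beta J}\le G_{\beta J'}$. Each property is preserved when $G$ increases, and $G_{\beta J'}$ does not have it. Hence $\beta_c(J)\ge(1+c'\varepsilon)\beta$, and we let $\beta\uparrow\beta_c(J')$. ∎

We single out three consequences.

**Corollary 1.3.** *Let $d\ge2$.*

1. *Let $J\le J'$ be distinct deterministic, periodic couplings of finite range, with $J'$ positive on lattice edges. Then $\beta_c(J)>\beta_c(J')$.*
2. *Let $\beta_c(p)$ be the critical point when the couplings on lattice edges are independent Bernoulli$(p)$ variables and all others vanish. For every $p_0$ above the bond percolation threshold, there is $c>0$ such that*
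$$\beta_c(p)-\beta_c(p')\ge c\,(p'-p)\qquad\text{for }p_0\le p\le p'\le1 .$$
3. *The BKT temperature of the nearest-neighbour model on $\mathbb Z^2\times\{1,\dots,k\}$ is strictly increasing in $k$.*

For example, the first part shows that an arbitrarily weak coupling between the planes of $\mathbb Z^3$ moves the threshold for exponential decay strictly above the planar BKT temperature. The second part complements the Lipschitz bound of [12]. Together they show that, for $d=2$ and properties (b) and (c), the critical curve is locally bi-Lipschitz on $(1/2,1]$.

Theorem 1.1 follows from an inequality of Aizenman–Grimmett type. Fix distinct $x,y\in\Lambda$ and write
$$
F=\cos(\theta_x-\theta_y),\qquad I_e=\frac{\partial}{\partial J_e}\langle F\rangle_J .
$$
Let $I_e^\circ$ be the value of $I_e$ when $J_e$ is replaced by $0$.

**Theorem 1.4.** *Let $d\ge2$, let $J$ be $M$-regular and let $L\ge M+1$. Let $\mathcal F$ be a set of pairs in $\Lambda$ at distance at most $M$, such that every translate of $\Lambda_M$ inside $\Lambda$ contains one of them. Then*
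$$
\sum_e\mathbb E[J_eI_e]\le C\sum_{f\in\mathcal F}\mathbb E[I_f^\circ],
$$
*where $C$ depends only on $d$ and $M$.*

In Section 2 we write $J_eI_e$ as the mass of a positive measure on edge multiplicities. In Section 3 we compare different edges when the nearby multiplicities are bounded. In Section 4, which contains the main step, we show that bounded multiplicities carry at least half of the total mass. The results above are deduced in Section 5, and Section 6 lists some further questions.

## 2 Preliminaries

### Notation and Ginibre's inequality

Throughout Sections 2–4, we fix $M$, $L\ge M+1$ and $x\ne y$, and all couplings lie in $[0,M]$. We put $m=\delta_x-\delta_y$, so that $F=\cos(m\cdot\theta)$. Unless stated otherwise, constants $c,C>0$ depend only on $d$ and $M$.

An *edge* is a pair of vertices at distance at most $M$. We fix an orientation $e=(e^-,e^+)$ of each edge and put $\nabla_e\theta=\theta_{e^+}-\theta_{e^-}$. Let $E(Q)$ be the set of edges with both endpoints in $Q$, and set
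$$
E=E(\Lambda),\qquad B_r(e)=\{v\in\Lambda:|v-e^-|\le r\},\qquad E_r(e)=E(B_r(e)).
$$

**Proposition 2.1** (Ginibre [10]). *For $J\ge0$ and $k,k'\in\mathbb Z^\Lambda$,*
$$
\langle\cos(k\cdot\theta)\rangle_J\ge0,\qquad \operatorname{Cov}_J\big(\cos(k\cdot\theta),\cos(k'\cdot\theta)\big)\ge0 .
$$

Thus $Z_J$ and $\langle F\rangle_J$ are non-decreasing in $J$, and the limit defining $G_J$ exists. For $S\subseteq E$, let $J\setminus S$ be obtained by setting the couplings in $S$ to zero. Then
$$
Z_{J\setminus S}\le Z_J\le e^{M|S|}Z_{J\setminus S}. \tag{2.1}
$$

Let $\mathbb N=\{0,1,\dots\}$ and $\mathsf c_e=\cos\nabla_e\theta$. For $N\in\mathbb N^S$ and $A\subseteq S$, write
$$
N(A)=\sum_{e\in A}N_e,\qquad |N|=N(S),\qquad W(N)=\prod_{e\in S}\frac{J_e^{N_e}}{N_e!},\qquad \mathsf c^N=\prod_{e\in S}\mathsf c_e^{N_e}.
$$
Then $\sum_NW(N)\mathsf c^N=\exp(\sum_{e\in S}J_e\mathsf c_e)$. We write $\mu[\Phi]$ for the integral of $\Phi$ against a measure $\mu$.

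### The influence as a positive measure

For $e\in E$, define a measure $\mu_e$ on $\mathbb N^E$ by
$$
\mu_e[\{N\}]=Z_J^{-2}\sum_{u+u'=N}(u_e-u'_e)\,W(u)W(u')\int F\,\mathsf c^u\,d\theta\int\mathsf c^{u'}d\theta .
$$
It gives no mass to $\{N_e=0\}$. The next lemma is Ginibre's duplication argument, carried out term by term. Put
$$
D_e(N)=\int\sin(m\cdot\phi)\,\sin(\nabla_e\phi)\,\mathsf c^N(\phi)\,d\phi .
$$

**Lemma 2.2.** *We have*
$$
Z_J^2I_e=\sum_{N\in\mathbb N^E}2^{|N|+1}W(N)D_e(N)^2,\qquad Z_J^2\,\mu_e[\{N+1_e\}]=J_e\,2^{|N|+1}W(N)D_e(N)^2 .
$$
*In particular, $\mu_e$ is a positive measure of mass $J_eI_e$, and $Z_J^2I_e$ is non-decreasing in every coupling.*

*Proof.* Let primes denote functions of a second configuration $\theta'$, and set
$$
T(N)=\iint F\,(\mathsf c_e-\mathsf c_e')\,(\mathsf c+\mathsf c')^N\,d\theta\,d\theta' .
$$
Since $I_e=\operatorname{Cov}_J(F,\mathsf c_e)$, expanding the exponential gives $Z_J^2I_e=\sum_NW(N)T(N)$. The binomial theorem gives
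$$
\sum_{u+u'=N+1_e}(u_e-u'_e)W(u)W(u')\,\mathsf c^u\,\mathsf c'^{\,u'}=J_eW(N)(\mathsf c_e-\mathsf c'_e)(\mathsf c+\mathsf c')^N ,
$$
so $Z_J^2\mu_e[\{N+1_e\}]=J_eW(N)T(N)$.

By antisymmetry, $F$ may be replaced by $(F-F')/2$ in $T(N)$. Substitute $\theta=\phi-\psi$ and $\theta'=\phi+\psi$. This map is a surjective endomorphism of the torus, so it preserves Haar measure. We get
$$
\tfrac12(F-F')=\sin(m\cdot\phi)\sin(m\cdot\psi),\quad \mathsf c_e-\mathsf c'_e=2\sin\nabla_e\phi\,\sin\nabla_e\psi,\quad \mathsf c_a+\mathsf c'_a=2\cos\nabla_a\phi\,\cos\nabla_a\psi .
$$
Hence $T(N)=2^{|N|+1}D_e(N)^2$. ∎

### A local description in terms of currents

We need a second positive representation, based on the usual directed currents (see e.g. [6]). A *current* $n$ on $S$ assigns non-negative integers $n_{vw},n_{wv}$ to the two orientations of each edge $e=\{v,w\}\in S$. Write
$$
\bar n_e=n_{vw}+n_{wv},\qquad \partial n(v)=\sum_w(n_{vw}-n_{wv}),\qquad \mathsf w(n)=\prod_{e=\{v,w\}\in S}\frac{(J_e/2)^{\bar n_e}}{n_{vw}!\,n_{wv}!}.
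$$
Expanding the cosines gives
$$
W(u)\,\mathsf c^u=\sum_{\bar n=u}\mathsf w(n)\cos(\partial n\cdot\theta),\qquad\text{and so}\qquad W(u)=\sum_{\bar n=u}\mathsf w(n). \tag{2.2}
$$
Put $\gamma_S(k)=\operatorname{Cov}_{J\setminus S}(F,\cos(k\cdot\theta))$, and define two measures on $\mathbb N^S$ by
$$
\pi_S[\{u\}]=\frac{Z_{J\setminus S}}{Z_J}\sum_{\bar n=u}\mathsf w(n)\,\gamma_S(\partial n),\qquad \rho_S[\{u\}]=\frac{Z_{J\setminus S}}{Z_J}\,W(u)\,\langle\mathsf c^u\rangle_{J\setminus S}.
$$
Both are positive by Proposition 2.1 and (2.2).

**Lemma 2.3.** *Let $S\subseteq E$.*

1. *$\rho_S$ is a probability measure with $\rho_S[\{u\}]\le W(u)$, and $\pi_S[1]\le e^{2M|S|}\sum_{a\in S}J_aI_a$.*
2. *If $a\in S$ and $\Phi$ is a bounded function of $N|_S$, then*
$$\mu_a[\Phi]=\sum_{u,u'\in\mathbb N^S}\pi_S[\{u\}]\,\rho_S[\{u'\}]\,(u_a-u'_a)\,\Phi(u+u').$$
3. *If all edges of $E$ at $v$ belong to $S$ and $\gamma_S(k)\ne0$, then $|k_v|\le|m_v|$.*

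*Proof.* (1) The claims on $\rho_S$ follow from the definition and (2.1). By (2.2),
$$
\pi_S[\{u\}]=\frac{Z_{J\setminus S}}{Z_J}\,W(u)\operatorname{Cov}_{J\setminus S}(F,\mathsf c^u).
$$
Summing over $u$, we find
$$
\pi_S[1]=\langle F\rangle_J-\langle F\rangle_{J\setminus S}=\int_0^1\sum_{a\in S}J_a\,I_a(J^{(s)})\,ds ,
$$
where $J^{(s)}$ is obtained by multiplying the couplings in $S$ by $s$. Since $Z^2I_a$ is non-decreasing, (2.1) gives $I_a(J^{(s)})\le e^{2M|S|}I_a(J)$.

(2) In the definition of $\mu_a$, sum over the multiplicities outside $S$. This gives
$$
\mu_a[\Phi]=\frac{Z_{J\setminus S}^2}{Z_J^2}\sum_{u,u'\in\mathbb N^S}(u_a-u'_a)\,\Phi(u+u')\,W(u)W(u')\,\langle F\mathsf c^u\rangle_{J\setminus S}\langle\mathsf c^{u'}\rangle_{J\setminus S}.
$$
We may subtract $\langle F\rangle_{J\setminus S}\langle\mathsf c^u\rangle_{J\setminus S}$ from $\langle F\mathsf c^u\rangle_{J\setminus S}$, because the subtracted summand is antisymmetric in $(u,u')$.

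(3) Under $\langle\cdot\rangle_{J\setminus S}$, the angle $\theta_v$ is uniform and independent of the others. Thus $\gamma_S(k)=0$ unless $k_v\in\{0,\pm m_v\}$. ∎

## 3 Comparison at bounded multiplicity

Let $Q\subset\mathbb Z^d$ be a rectangular box, and let $f\in E(Q)$ have no endpoint on the boundary of $Q$. Let $E'$ be the set of lattice edges of $Q$ other than $f$.

The graph $(Q,E')$ is 2-connected. Indeed, the full grid is 2-connected since $d\ge2$. If $f$ is a lattice edge, its endpoints are joined in $E'$ by two internally disjoint paths of length three, and one of these survives the deletion of any other vertex.

The following lemma takes the place of a local modification. It rests on the familiar argument that a generic placement of a 2-connected graph on a line is determined by its edge lengths.

**Lemma 3.1.** *Let $g:\mathbb T^Q\to\mathbb R$ be continuous, odd, and invariant under adding a common angle to all coordinates. Suppose that*
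$$
\int g(\phi)\sin(\nabla_f\phi)\,\mathsf c^N(\phi)\,d\phi=0\qquad\text{for all }N\in\mathbb N^{E'} .
$$
*Then $g=0$.*

*Proof.* The function $h=g\sin\nabla_f\phi$ is even and rotation invariant. Put $\mathbf c(\phi)=(\cos\nabla_a\phi)_{a\in E'}$. By the Stone–Weierstrass theorem, $\int h\,\xi(\mathbf c)\,d\phi=0$ for every continuous function $\xi$.

Call $\phi$ *generic* if its coordinates satisfy no non-trivial integer relation in $\mathbb T$. Generic points have full measure, so they are dense. Let $\phi$ be generic and suppose that $\mathbf c(\psi)=\mathbf c(\phi)$. Then $\nabla_a\psi=s_a\nabla_a\phi$ for some signs $s_a$. Along a cycle $v_0,\dots,v_n=v_0$ in $E'$, with signs $s_1,\dots,s_n$, we obtain
$$
\sum_is_i(\phi_{v_i}-\phi_{v_{i-1}})=0 .
$$
The coefficient of $\phi_{v_i}$ is $s_i-s_{i+1}$, so the signs are constant along the cycle. Any two edges of a 2-connected graph lie on a common cycle. Hence $\psi$ is a rotation of $\phi$ or of $-\phi$, and $h(\psi)=h(\phi)$.

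Suppose that $h(\phi)>0$. Then the compact set $\mathbf c(\{h\le0\})$ does not contain $\mathbf c(\phi)$. Choose a continuous $\xi\ge0$ which vanishes on this set and is positive at $\mathbf c(\phi)$. Then $\int h\,\xi(\mathbf c)\,d\phi>0$, a contradiction. The case $h(\phi)<0$ is symmetric. Thus $h$ vanishes at generic points. So does $g$, since $\sin\nabla_f\phi\ne0$ there. ∎

Set $r_0=3M+2$. Given $N\in\mathbb N^E$, call an edge $e$ **$K$-good** if $N_a\le K$ for all $a\in E_{r_0}(e)$, and **$K$-bad** otherwise.

**Proposition 3.2.** *For every $K$, there is $C_K=C_K(d,M)$ such that the following holds. Let $J$ be $M$-regular, let $e\in E$ and $Q=B_{2M+2}(e)$, and let $f\in E(Q)$ have no endpoint on the boundary of $Q$. Then*
$$
\mathbb E\,\mu_e[e\text{ is }K\text{-good}]\le C_K\,\mathbb E[I_f^\circ].
$$

*Proof.* In this proof, constants may also depend on $K$. Let $S=E(Q)$. Let $\mathcal N$ be the set of $N\in\mathbb N^{E\setminus S}$ with $N_a\le K$ whenever $a$ has an endpoint in $Q$. For $N\in\mathcal N$, define a function on $\mathbb T^Q$ by integrating out the other angles:
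$$
g_N=\int\sin(m\cdot\phi)\,\mathsf c^N(\phi)\prod_{v\in\Lambda\setminus Q}d\phi_v .
$$
It belongs to the finite-dimensional space $\mathcal T$ of real, odd, rotation invariant trigonometric polynomials of degree at most $1+K(2M+1)^d$ in each variable. For $a\in S$ and $N'\in\mathbb N^S$,
$$
D_a(N+N')=\int g_N\,\sin(\nabla_a\phi)\,\mathsf c^{N'}\,d\phi . \tag{3.1}
$$
Define
$$
R=Z_{J\setminus S}^{-2}\sum_{N\in\mathcal N}2^{|N|}W(N)\,\|g_N\|_{L^2}^2 .
$$
This depends only on the couplings outside $S$.

Every edge with an endpoint in $Q$ lies in $E_{r_0}(e)$. So, if $e$ is $K$-good, the multiplicities outside $S$ belong to $\mathcal N$. By (3.1), we have $|D_e(N+N')|\le\|g_N\|_{L^2}$. Moreover, $\sum_{N'}2^{|N'|}W(N')\le e^{2M|S|}$. Lemma 2.2 and (2.1) therefore give
$$
\mu_e[e\text{ is }K\text{-good}]\le CR . \tag{3.2}
$$

By Lemma 3.1, the linear functionals $g\mapsto\int g\sin(\nabla_f\phi)\,\mathsf c^{N'}d\phi$, $N'\in\mathbb N^{E'}$, have no common non-zero null vector in $\mathcal T$. Since $\mathcal T$ is finite-dimensional, there are $j$ and $c>0$ such that
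$$
\sum_{N'\in\{0,\dots,j\}^{E'}}\Big(\int g\,\sin(\nabla_f\phi)\,\mathsf c^{N'}d\phi\Big)^2\ge c\,\|g\|_{L^2}^2\qquad\text{for all }g\in\mathcal T .
$$
Up to translation there are finitely many pairs $(Q,f)$, so $j$ and $c$ can be chosen uniformly.

Let $\mathcal G$ be the event that $J_a\ge1/M$ for all $a\in E'$. On $\mathcal G$, the weights $W(N')$ of these finitely many $N'$ are bounded below, and they do not involve $J_f$. Lemma 2.2, (3.1) and (2.1) give $I_f^\circ\ge cR\,\mathbf 1_{\mathcal G}$. The event $\mathcal G$ is independent of $R$ and has probability at least $M^{-|S|}$. Hence $\mathbb E[I_f^\circ]\ge c\,\mathbb E[R]$, and (3.2) finishes the proof. ∎

## 4 Large multiplicities

The purpose of this section is to prove the following.

**Proposition 4.1.** *There is $K=K(d,M)$ such that, for every $M$-regular $J$,*
$$
\sum_{e\in E}\mathbb E\,\mu_e[e\text{ is }K\text{-bad}]\le\frac12\sum_{e\in E}\mathbb E[J_eI_e].
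$$

We do not show that large multiplicities are unlikely near each given edge. Instead, we enlarge a box around a bad edge until the mean multiplicity falls to a fixed level, as in the Calderón–Zygmund decomposition. At that scale, the current is very unlikely to be concentrated on bad edges. We then charge the influence of the bad edge to the other edges of the box, at a small rate.

### 4.1 Currents do not concentrate

We first show that a boundary flux of bounded density can be routed through a box at a bounded cost per vertex.

**Lemma 4.2.** *Let $Q$ be a box with side lengths in $[\ell,2\ell]$, where $\ell\ge1$, and suppose that $J_a\ge1/M$ on its lattice edges. Let $A\ge1$, and let $k\in\mathbb Z^Q$ satisfy $\sum_vk_v=0$ and $\|k\|_1\le A\ell^{d-1}$. Then there is a current $n$ on $E(Q)$ with $\partial n=k$ and*
$$
\mathsf w(n)\ge\exp(-CA^2\ell^d).
$$

*Proof.* We only use lattice edges. Morrey's inequality [7, Section 5.6], rescaled and applied to the multilinear interpolation of $\varphi:Q\to\mathbb R$, gives
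$$
\max\varphi-\min\varphi\le C\ell^{1/(d+1)}\|\nabla\varphi\|_{d+1}.
$$
Since $k$ has sum zero, it follows that
$$
|k\cdot\varphi|\le CA\,\ell^{d^2/(d+1)}\|\nabla\varphi\|_{d+1}.
$$
Let $\alpha=(d+1)/d\in(1,2)$ be the exponent conjugate to $d+1$. By the Hahn–Banach theorem, there is a real flow $j$ with divergence $k$ and $\sum_a|j_a|^\alpha\le CA^\alpha\ell^d$.

The incidence matrix of a directed graph is totally unimodular [13, Chapter 19]. We may therefore round each $j_a$ to an adjacent integer without changing the divergence. After rounding, $\sum_a|j_a|^\alpha\le CA^2\ell^d$. Let $n$ send $|j_a|$ units along each edge $a$ in the direction of the flow. Then
$$
-\log\mathsf w(n)\le\sum_a\big(|j_a|\log(2M)+\log(|j_a|!)\big)\le C\sum_a|j_a|^\alpha . \qquad\blacksquare
$$

Fix $e\in E$, an integer $r\ge r_0$, and parameters $\lambda\ge1$ and $K$. Put $S=E_{6r}(e)$, so that $|S|\le Cr^d$. For $u\in\mathbb N^S$, set
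$$
X(u)=\sum_{a\in E_{3r}(e)}u_a\mathbf 1[u_a>K/2],
$$
and let
$$
\mathcal A=\big\{u\in\mathbb N^S:\ X(u)\ge r^d,\ \ u(E_{4r}(e))\le\lambda(4r)^d\big\}.
$$

**Lemma 4.3.** *For every $\lambda\ge1$, there is $K_0=K_0(d,M,\lambda)$ such that, for $K\ge K_0$, every $M$-regular $J$ and all $e$ and $r$ as above,*
$$
\rho_S[\mathcal A]\le e^{-\lambda r^d},\qquad \mathbb E\,\pi_S[\mathcal A]\le e^{-\lambda r^d}\,\mathbb E\,\pi_S[1].
$$

*Proof.* Let $t$ be a large number, to be chosen depending on $d$, $M$ and $\lambda$. Take $K_0$ so large that $\sum_{i>K_0/2}(Me^t)^i/i!\le1$. Whenever $E_{3r}(e)\subseteq S'\subseteq S$, we have
$$
\sum_{u\in\mathbb N^{S'}}W(u)\mathbf 1[X(u)\ge r^d]\le e^{-tr^d}\sum_{u\in\mathbb N^{S'}}W(u)e^{tX(u)}\le e^{-tr^d}(e^M+1)^{|S'|}\le e^{-(t-C)r^d}. \tag{4.1}
$$
Since $\rho_S\le W$, this proves the first claim for large $t$.

For the second claim, we first work on the event $\mathcal G$ that $J_a\ge1/M$ for all lattice edges $a\in E_{4r}(e)$. For $s\in\{3r,\dots,4r-M\}$, let $\Delta_s$ be the set of edges in $E$ with exactly one endpoint in $B_s(e)$. There are at least $r/2$ values of $s$. The sets $\Delta_s$ are contained in $E_{4r}(e)$, and each edge lies in at most $M$ of them. Hence $\mathcal A\subseteq\bigcup_s\mathcal A_s$, where
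$$
\mathcal A_s=\{u:\ X(u)\ge r^d,\ \ u(\Delta_s)\le C_0\lambda r^{d-1}\},\qquad C_0=2M\,4^d .
$$

Fix $s$. Split a current on $S$ into its part $n'$ on $E_s(e)$ and the remaining part $n''$. Then
$$
\pi_S[\mathcal A_s]=\frac{Z_{J\setminus S}}{Z_J}\sum_{n'':\ \bar n''(\Delta_s)\le C_0\lambda r^{d-1}}\ \sum_k\mathsf w(n'')\,\gamma_S(k+\partial n'')\sum_{\substack{n':\ \partial n'=k\\ X(\bar n')\ge r^d}}\mathsf w(n'). \tag{4.2}
$$
In a non-zero term, $k$ is supported on $B_s(e)$ and has sum zero. By Lemma 2.3(3), it also satisfies $\|k\|_1\le2+\bar n''(\Delta_s)$.

Put $\ell=\min(s,2L)$. The box $B_s(e)$ has side lengths in $[\ell,2\ell]$. Either $\ell=s\ge3r$, or $B_s(e)=\Lambda$ and $\Delta_s$ is empty. In both cases $\|k\|_1\le C\lambda\ell^{d-1}$, so Lemma 4.2 gives
$$
\sum_{n':\ \partial n'=k}\mathsf w(n')\ge e^{-C\lambda^2r^d}.
$$
By (2.2) and (4.1), the innermost sum in (4.2) is therefore at most
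$$
e^{-(t-C\lambda^2)r^d}\sum_{n':\ \partial n'=k}\mathsf w(n').
$$
All terms in (4.2) are non-negative. Dropping the constraint on $n''$ and summing over $s$, we obtain
$$
\pi_S[\mathcal A]\le r\,e^{-(t-C\lambda^2)r^d}\,\pi_S[1]\qquad\text{on }\mathcal G. \tag{4.3}
$$

It remains to remove the restriction to $\mathcal G$. Let
$$
V=\sum_{n:\ \bar n\in\mathcal A}\mathsf w(n)\,\gamma_S(\partial n).
$$
This is non-decreasing in the couplings in $S$, since $\gamma_S$ does not depend on them. By (2.1), $\pi_S[\mathcal A]\le V\le e^{M|S|}\pi_S[\mathcal A]$. Conditioning on $\mathcal G$ stochastically increases the couplings in $S$ and leaves the others unchanged. Thus
$$
\mathbb E\,\pi_S[\mathcal A]\le\mathbb E[V\mid\mathcal G]\le M^{|S|}e^{M|S|}\,\mathbb E\big[\pi_S[\mathcal A]\,\mathbf 1_{\mathcal G}\big].
$$
The second claim now follows from (4.3) for large $t$. ∎

### 4.2 Charging the bad edges

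*Proof of Proposition 4.1.* We will choose $\lambda$ large depending on $d$ and $M$, and then take $K\ge\max\{K_0(d,M,\lambda),\lambda r_0^d\}$. No constant $C$ below depends on $\lambda$ or $K$. We write "bad" for "$K$-bad".

**Step 1: the charges.** Let $\mathcal R=\{4^ir_0:i\ge0\}$. Given $N\in\mathbb N^E$ and a bad edge $e$, let $r(e)$ be the least $r\in\mathcal R$ such that
$$
N(E_{4r}(e))\le\lambda(4r)^d .
$$
It exists because $|N|$ is finite. Put $U(e)=E_{r(e)}(e)$. Then
$$
N(U(e))>\lambda\,r(e)^d . \tag{4.4}
$$
This holds by minimality if $r(e)>r_0$, and because $e$ is bad if $r(e)=r_0$.

The edge $e$ proposes the charge $q_e=N_e/N(U(e))$ to each edge of $U(e)$. The total charge proposed to an edge $a$ up to scale $r$ is
$$
\sigma_r(a)=\sum_{e'\text{ bad}}q_{e'}\,\mathbf 1[r(e')\le r,\ a\in U(e')].
$$
A charge is accepted as long as this total is small. Accordingly, for $r\in\mathcal R$ we define
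$$
\chi_{e,r}=\mathbf 1[e\text{ is bad},\ r(e)=r],\qquad \Phi_{e,r,a}=\chi_{e,r}\,q_e\,\mathbf 1\big[a\in U(e),\ \sigma_r(a)\le\tfrac1{16}\big].
$$
For every $a$ and every $N$,
$$
\sum_{e,r}\Phi_{e,r,a}\le\frac1{16}. \tag{4.5}
$$
Indeed, if $r^*$ is the largest scale with a non-zero term, the sum is at most $\sigma_{r^*}(a)\le1/16$.

**Step 2: localisation.** Fix $e$ and $r$, and let $S$, $X$ and $\mathcal A$ be as in Lemma 4.3. An edge $e'$ contributing to $\sigma_r(a)$ for some $a\in E_r(e)$ has $e'^-\in B_{2r}(e)$. Its contribution is determined by $N$ on $E_{4r}(e')\subseteq S$. Thus $\chi_{e,r}$ and all the $\Phi_{e,r,a}$ are functions of $N|_S$, with values in $[0,1]$. Lemma 2.3(2) gives
$$
\mu_e[\chi_{e,r}]-4\sum_a\mu_a[\Phi_{e,r,a}]=\sum_{u,u'\in\mathbb N^S}\pi_S[\{u\}]\,\rho_S[\{u'\}]\,Y(u,u'). \tag{4.6}
$$
Here, with $N=u+u'$ and $U^*=\{a\in U(e):\sigma_r(a)\le1/16\}$,
$$
Y(u,u')=\chi_{e,r}\Big(u_e-u'_e-4q_e\sum_{a\in U^*}(u_a-u'_a)\Big).
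$$
In all cases, $Y\le5N_e\,\chi_{e,r}\le5\lambda(4r)^d$.

**Step 3: the sign of $Y$.** We claim that, if $\lambda$ is large, then $Y(u,u')\le0$ whenever
$$
u\notin\mathcal A,\qquad u'\notin\mathcal A,\qquad u'(E_r(e))\le\lambda r^d/8. \tag{4.7}
$$
We may assume that $\chi_{e,r}=1$. Both $u$ and $u'$ then have total at most $\lambda(4r)^d$ on $E_{4r}(e)$. So (4.7) implies $X(u)<r^d$ and $X(u')<r^d$.

To each bad $e'$ with $e'^-\in B_{2r}(e)$, assign an edge $a\in E_{r_0}(e')$ of maximal multiplicity. Then $a\in E_{3r}(e)$, $N_a>K$ and $N_a\ge N_{e'}$. Each $a$ is assigned to at most $b=b(d,M)$ edges. Moreover,
$$
N_a\mathbf 1[N_a>K]\le2u_a\mathbf 1[u_a>K/2]+2u'_a\mathbf 1[u'_a>K/2].
$$
Since $q_{e'}N(U(e'))=N_{e'}$, it follows that
$$
\sum_{a\in U(e)}N_a\,\sigma_r(a)\le\sum_{\substack{e'\text{ bad}\\ e'^-\in B_{2r}(e)}}N_{e'}\le2b\big(X(u)+X(u')\big)\le4b\,r^d .
$$
If $\lambda\ge128b$, the right-hand side is at most $N(U(e))/32$, by (4.4). Markov's inequality then gives $N(U^*)\ge N(U(e))/2$. Using (4.4) and (4.7) again,
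$$
\sum_{a\in U^*}(u_a-u'_a)=N(U^*)-2u'(U^*)\ge\frac{N(U(e))}2-\frac{\lambda r^d}4\ge\frac{N(U(e))}4 .
$$
Hence $Y\le N_e-q_eN(U(e))=0$, as claimed.

**Step 4: summation.** Since $\rho_S\le W$, the last condition in (4.7) fails with $\rho_S$-probability at most
$$
e^{-\lambda r^d/8}\sum_{u'\in\mathbb N^S}W(u')\,e^{|u'|}\le e^{-(\lambda/8-C)r^d}.
$$
Lemma 4.3 controls the other two conditions, and Lemma 2.3(1) bounds the mass of $\pi_S$. Taking expectations in (4.6), we obtain
$$
\mathbb E\,\mu_e[\chi_{e,r}]\le4\sum_a\mathbb E\,\mu_a[\Phi_{e,r,a}]+C\lambda r^d\,e^{-(\lambda/8-C)r^d}\sum_{a\in E_{6r}(e)}\mathbb E[J_aI_a].
$$

We sum this over $e$ and $r$. Each $\mu_a$ is a positive measure of mass $J_aI_a$, so (4.5) applies to the first term. For the second, each $a$ belongs to $E_{6r}(e)$ for at most $Cr^d$ edges $e$. Thus
$$
\sum_e\mathbb E\,\mu_e[e\text{ is bad}]\le\Big(\frac14+\sum_{r\in\mathcal R}C\lambda r^{2d}e^{-(\lambda/8-C)r^d}\Big)\sum_a\mathbb E[J_aI_a].
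$$
For $\lambda$ large, the series is at most $1/4$. ∎

## 5 Strict monotonicity

*Proof of Theorem 1.4.* Let $K$ be given by Proposition 4.1. For each $e\in E$, the box $B_{2M+2}(e)$ has side lengths at least $2M+2$. It therefore contains a translate of $\Lambda_M$ which avoids its boundary. Choose $f(e)\in\mathcal F$ in this translate. Propositions 4.1 and 3.2 give
$$
\sum_e\mathbb E[J_eI_e]\le2\sum_e\mathbb E\,\mu_e[e\text{ is }K\text{-good}]\le2C_K\sum_e\mathbb E[I^\circ_{f(e)}].
$$
Each $f\in\mathcal F$ is chosen by at most $C$ edges $e$. ∎

We now integrate this inequality along a path of couplings, as in [1].

*Proof of Theorem 1.1.* Note that $\varepsilon\le M$. Let $\delta=c\varepsilon$ with $c\le1/M$, so that $\delta\le1$. For $t\in[0,1]$, set
$$
J^t=(1+\delta)^{1-t}\Big(\frac{1-t}2J+\frac{1+t}2J'\Big).
$$
Then $J^0\ge(1+\delta)J$ and $J^1=J'$. Since $J'/2\le J^t\le2J'$, the couplings $J^t$ are $2M$-regular.

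Fix $x\ne y$, and take $L\ge2M+1$ with $x,y\in\Lambda_L$. Let $\mathcal F$ be the set of pairs $f$ in $\Lambda_L$ with $\mathbb E[J'_f-J_f]\ge\varepsilon$. Evaluate all influences at $J^t$. By Lemma 2.2 and (2.1), we have $I_f\ge e^{-4M}I_f^\circ$. Moreover, $I_f^\circ$ is independent of $(J_f,J'_f)$. Hence
$$
\begin{aligned}
\frac d{dt}\mathbb E\langle F\rangle_{J^t}&=-\log(1+\delta)\sum_e\mathbb E[J^t_eI_e]+\frac{(1+\delta)^{1-t}}2\sum_e\mathbb E[(J'_e-J_e)I_e]\\
&\ge-c\,\varepsilon\sum_e\mathbb E[J^t_eI_e]+\frac{e^{-4M}}2\,\varepsilon\sum_{f\in\mathcal F}\mathbb E[I_f^\circ].
\end{aligned}
$$
By Theorem 1.4, applied with $2M$, this is non-negative if $c=c(d,M)$ is small enough. Therefore
$$
\mathbb E\langle F\rangle_{(1+\delta)J}\le\mathbb E\langle F\rangle_{J^0}\le\mathbb E\langle F\rangle_{J'},
$$
and we let $L\to\infty$. ∎

*Proof of Corollary 1.3.* (1) By periodicity, the hypotheses of Corollary 1.2 hold for some $M$ and $\varepsilon$.

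(2) Take independent uniform variables $\xi_e$ on the lattice edges, and put $J_e=\mathbf 1[\xi_e\le p]$ and $J'_e=\mathbf 1[\xi_e\le p']$. For $p<p'$, Corollary 1.2 applies with $M=\lceil1/p_0\rceil$ and $\varepsilon=p'-p$. The constant is uniform, since $\beta_c(p')$ lies in the compact set $[\beta_c(1),\beta_c(p_0)]\subset(0,\infty)$.

(3) Enumerate $\mathbb Z\times\{1,\dots,k+1\}$ along the bi-infinite path which visits the columns in order, alternately upwards and downwards. This identifies $\mathbb Z^2\times\{1,\dots,k+1\}$ with $\mathbb Z^2$ and changes distances by a bounded factor. The couplings of the film become periodic couplings $J'$ of finite range, equal to $1$ on all lattice edges. Let $J$ be obtained by deleting the edges which meet the top layer. This is the film of thickness $k$, together with isolated vertices. Now apply part (1) with property (a). ∎

## 6 Outlook

We close with some problems which our argument does not cover.

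### The Villain model and gauge theories

Lemma 3.1 uses that all powers of $\cos\nabla_e\phi$ occur in Ginibre's expansion. For the Villain interaction, the corresponding expansion has only two terms per edge, so a different local argument is needed. Nevertheless, we expect the same conclusion.

**Conjecture 6.1.** *The critical temperature of a periodic Villain model on $\mathbb Z^d$, $d\ge2$, is strictly increasing in each coupling.*

Lemma 2.2 also holds for $U(1)$ lattice gauge theory. There the source is a Wilson loop, whose total charge grows with its length, while Lemma 4.3 relies on $\|m\|_1$ being bounded. It would be interesting to know whether the deconfinement point is strictly monotone in the plaquette couplings.

### Interactions of infinite range

Both the local comparison and the choice of the cut $\Delta_s$ use that the range is finite. We do not know whether increasing the nearest-neighbour coupling always raises the critical temperature of an XY model with summable couplings of infinite range.

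## References

[1] M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63:817–835, 1991.

[2] M. Aizenman, M. Harel, R. Peled and J. Shapiro. Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models. arXiv:2110.09498, 2021.

[3] C. Bezuidenhout, G. Grimmett and H. Kesten. Strict inequality for critical values of Potts models and random-cluster processes. *Comm. Math. Phys.* 158:1–16, 1993.

[4] P. Dario and C. Garban. Phase transitions for the XY model in non-uniformly elliptic and Poisson–Voronoi environments. arXiv:2311.16546, 2023.

[5] P. Dario, D. van Engelenburg and C. Garban. The impact of disorder and non-convex interactions on delocalisation of height functions. arXiv:2604.24743, 2026.

[6] D. van Engelenburg and M. Lis. An elementary proof of phase transition in the planar XY model. *Comm. Math. Phys.* 399:85–104, 2023.

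[7] L. C. Evans. *Partial Differential Equations*. Second edition, American Mathematical Society, 2010.

[8] J. Fröhlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. *Comm. Math. Phys.* 50:79–95, 1976.

[9] J. Fröhlich and T. Spencer. The Kosterlitz–Thouless transition in two-dimensional Abelian spin systems and the Coulomb gas. *Comm. Math. Phys.* 81:527–602, 1981.

[10] J. Ginibre. General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16:310–328, 1970.

[11] M. V. Menshikov. Quantitative estimates and rigorous inequalities for critical points of a graph and its subgraphs. *Theory Probab. Appl.* 32:544–547, 1987.

[12] Y. R. Pei. Correlation comparisons and critical curves for disordered XY models. arXiv:2609.14201, 2026.

[13] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
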